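\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumptions*}{Assumptions}
\theoremstyle{remark}
\newtheorem*{examples*}{Examples}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\eul}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1. #2}}
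\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Large eigenvalues and level crossings]{Large eigenvalues of Jaynes--Cummings type models\\ with arbitrary level crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B36; Secondary 81Q20, 81Q35, 34E20, 03C64}
\keywords{Jacobi matrices, quantum Rabi model, Bohr--Sommerfeld rule, quantum graphs, o-minimality}

\begin{abstract}
We determine the large eigenvalues of every elliptic self-adjoint block band matrix whose entries are sums of powers. The error is smaller than the mean spacing by a power of the index. The class contains all elliptic polynomial Hamiltonians of one field mode and a finite-level atom, as well as periodically modulated Jacobi matrices with power-like entries. Nothing is assumed about eigenvalue crossings of the symbol. We prove that the eigenvalues are asymptotic to the roots of the secular equation of a finite quantum graph whose phases are classical actions. We make the answer explicit for an arbitrary atom with linear coupling, and for the two-periodic modified Jaynes--Cummings model with arbitrary exponents, where we find a transition in the level statistics.
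\end{abstract}
\maketitle

\section{Introduction}
\subsection{Jaynes--Cummings models with $N$ levels}

An atom with $N$ levels coupled linearly to one mode of the field has the Hamiltonian
\begin{equation}\label{lin}
H=\hat a^*\hat a+G\hat a^*+G^*\hat a+D
\end{equation}
in $l^2(\N)\otimes\CC^N$. Here $\hat a$ is the annihilation operator, and $G$ and $D=D^*$ are arbitrary $N\times N$ matrices. The choice $G=a_1\sigma_1$, $D=\rho\sigma_3$ is the quantum Rabi model, whose large eigenvalues were studied by A.~Boutet de Monvel and L.~Zielinski \cite{BZ1,BZ2}.

By Rellich's theorem we can write
\[
X(t)\coloneqq G\eul^{\ii t}+G^*\eul^{-\ii t}=\sum_\iota\mu_\iota(t)\Pi_\iota(t),\qquad t\in\R,
\]
with distinct analytic functions $\mu_\iota$ and analytic orthogonal projections $\Pi_\iota\neq0$ of sum $I$. Translation by $2\pi$ permutes the $\mu_\iota$, so they are periodic. We denote mean values by $\langle\,\cdot\,\rangle$. Let $m$ be the highest order of a real zero of a difference $\mu_\iota-\mu_{\iota'}$, $\iota\neq\iota'$, with $m=0$ if there is no such zero. Define the unitary transport $T(t)$ by
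\begin{equation}\label{kato}
T'=\sum_\iota\bigl(\Pi_\iota'\Pi_\iota-\ii\,\Pi_\iota D\Pi_\iota\bigr)T,\qquad T(0)=I.
\end{equation}
It satisfies $T(t)\Pi_\iota(0)=\Pi_\iota(t)T(t)$. Hence $T(2\pi)$ commutes with the two matrices
\[
C_{\rm mean}\coloneqq\sum_\iota\langle\mu_\iota\rangle\Pi_\iota(0),\qquad
C_{\rm var}\coloneqq\sum_\iota\bigl(\langle\mu_\iota^2\rangle-\langle\mu_\iota\rangle^2\bigr)\Pi_\iota(0).
\]

\begin{theorem}[arbitrary atom]\label{thm:lin}
Let $(c_j,v_j,\eul^{-2\pi\ii b_j})$, $1\leq j\leq N$, be the joint eigenvalues of $C_{\rm mean}$, $C_{\rm var}$ and $T(2\pi)$. Apart from finitely many, the eigenvalues of \eqref{lin}, counted with multiplicity, form $N$ sequences
\begin{equation}\label{ladder}
\lambda_{j,n}=n+c_j\sqrt n-\tfrac12v_j+b_j+O\bigl(n^{-1/(2m+2)}\bigr),\qquad n\to\infty.
\end{equation}
\end{theorem}

\begin{examples*}
(i) The Dicke model has $G=gS_1$, $g\neq0$, and $D=\omega_0S_3$, with spin matrices of spin $S$. We get $n-g^2s^2+O(n^{-1/4})$ for $s=-S,\dots,S$. For $S=1/2$ this is the known formula for the Rabi model, and the exponent is optimal \cite{BZ2}.

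(ii) The anisotropic Rabi model has $G=\bigl(\begin{smallmatrix}0&g_2\\g_1&0\end{smallmatrix}\bigr)$ with distinct $g_1,g_2\geq0$, and $D=\rho\sigma_3$. Then $T(2\pi)=-I$, and we get
\[
n\pm c\sqrt n+\tfrac12-\tfrac12(g_1^2+g_2^2-c^2)+O(n^{-1/2}),\qquad c=\frac1{2\pi}\int_0^{2\pi}|g_1+g_2\eul^{\ii t}|\,\dd t.
\]
\end{examples*}

In Section~\ref{sec:12} we meet spectra which need not split into such independent ladders. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:13}, is the general rule behind both cases.

\subsection{Modified Jaynes--Cummings models}\label{sec:12}

Let $J$ be the Jacobi matrix in $l^2(\N^*)$ with diagonal and off-diagonal entries
\begin{equation}\label{mJC}
d(k)=k^\alpha+(-1)^k\rho,\qquad a(k)=a_1k^\gamma,
\end{equation}
where $\alpha>\gamma>0$, $a_1>0$ and $\rho\in\R\setminus\{0\}$. For $\alpha-\gamma>1$ one can use successive diagonalizations \cite{JN,BNS,Ma}, which in a range of exponents show that the modulation survives in the $n$-th eigenvalue $\lambda_n(J)$. For $\alpha=1$ and $\gamma\leq1/2$ the modulation disappears \cite{BZ1,BZ2} (under a bound on $|\rho|$ when $\gamma<1/2$). In both cases its effect is small compared with the mean spacing $\alpha n^{\alpha-1}$. We treat all exponents and show that this stops being true exactly on the line $\alpha+\gamma=1$.

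For large $E$, let $w_\pm(\xi,E)\sim E^{1/\alpha}$ solve $w^\alpha\mp(\rho^2+4a_1^2w^{2\gamma}\cos^2\xi)^{1/2}=E$. Put
\begin{gather*}
\nu(E)\coloneqq\frac1{2\pi}\int_0^\pi(w_++w_-)\,\dd\xi,\qquad
\theta(E)\coloneqq\frac12\int_0^\pi(w_+-w_-)\,\dd\xi,\\
\delta\coloneqq\lim_{k\to\infty}\frac{\rho^2}{4\alpha a_1}\,k^{1-\alpha-\gamma}\in[0,\infty],\qquad
R\coloneqq(1-\eul^{-2\pi\delta})^{1/2}.
\end{gather*}
Let $\theta_0\coloneqq\frac\pi4+\delta(\ln\delta-1)+\arg\Gamma(1-\ii\delta)$ if $0<\delta<\infty$, and $\theta_0\coloneqq0$ otherwise.

\begin{theorem}[modified Jaynes--Cummings model]\label{thm:mJC}
There is $\kappa>0$ such that $\lambda_n=\lambda_n(J)$ satisfies
\begin{equation}\label{rule2}
\nu(\lambda_n)=n+(-1)^n\,\frac{\sgn\rho}{\pi}\arcsin\bigl(R\sin(\theta(\lambda_n)+\theta_0)\bigr)+O(n^{-\kappa}).
\end{equation}
The normalized spacings $s_n\coloneqq(\lambda_{n+1}-\lambda_n)/(\alpha n^{\alpha-1})$ behave as follows.
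\begin{enumerate}
\item[(a)] If $\alpha+\gamma>1$, then $s_n\to1$.
\item[(b)] If $\alpha+\gamma=1$, they have the limiting density $\frac12\sin\frac{\pi s}2\,\bigl(R^2-\cos^2\frac{\pi s}2\bigr)^{-1/2}$ on the interval $|s-1|<\frac2\pi\arcsin R$.
\item[(c)] If $\alpha+\gamma<1$, their limiting distribution is uniform on $[0,2]$.
\end{enumerate}
\end{theorem}

\subsection{The general quantization rule}\label{sec:13}

Let $H=(H(j,k))_{j,k\geq1}$ be a Hermitian matrix of $N\times N$ blocks, with $H(j,k)=0$ when $|j-k|$ exceeds a fixed bound.

\begin{assumptions*}\leavevmode
\begin{enumerate}
\item[(H1)] There are real numbers $\alpha=\alpha_0>0$, $\alpha_1,\dots,\alpha_{p_0}<\alpha$, $\beta>0$, and Hermitian trigonometric polynomials $H_p(t)=\sum_k\hat H_p(k)\eul^{\ii kt}$ such that
\[
H(j,k)=\sum_{p=0}^{p_0}x^{\alpha_p}\hat H_p(j-k)+O(x^{\alpha-1-\beta}),\qquad x=\tfrac12(j+k)\to\infty.
\]
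\item[(H2)] $H$ is elliptic: $\det H_0(t)\neq0$ for all real $t$.
\end{enumerate}
\end{assumptions*}

\begin{examples*}
(i) Every symmetric polynomial in $\hat a,\hat a^*$ with matrix coefficients whose part of top degree $2\alpha>0$ is invertible when $\hat a^*,\hat a$ are replaced by $\eul^{\ii t},\eul^{-\ii t}$. This includes \eqref{lin} and the elliptic non-commutative harmonic oscillators.

(ii) Every Jacobi matrix whose entries are finite sums of powers of $k$ with periodic coefficients, provided that the coefficients of the top power $k^\alpha$, $\alpha>0$, form a periodic Jacobi matrix invertible in $l^2(\Z)$. One groups the indices into periods.

(iii) The intensity-dependent, two-photon, anisotropic two-photon and two-photon Rabi--Stark models, in all parameter ranges where \'Swiderski and Zieli\'nski \cite{SZ} prove that the whole spectrum is discrete.
\end{examples*}

Such an $H$ is self-adjoint with compact resolvent (Section~\ref{sec:22}). Let $q$ be the number of positive eigenvalues of $H_0(t)$, and assume $q\geq1$. We list the positive eigenvalues of $H$ with multiplicity as $\lambda_1\leq\lambda_2\leq\dots$, and put $\hat\lambda_n\coloneqq\lambda_n^{1/\alpha}$ for large $n$. If $H_0>0$, then $H$ is bounded below and we start the list at the bottom of the spectrum. Negative eigenvalues are treated by passing to $-H$.

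For large $z$ the classical energy equation
\begin{equation}\label{shell}
\det\Bigl(\sum_px^{\alpha_p}H_p(t)-z^\alpha I\Bigr)=0
\end{equation}
has exactly $q$ roots in $[1,\infty)$, counted with multiplicity. We denote them by $x_1(t,z)\leq\dots\leq x_q(t,z)$.

\begin{theorem}[quantization rule]\label{thm:main}
Assume \emph{(H1)} and \emph{(H2)}. There exist $\kappa>0$, constant unitary $q\times q$ matrices $U_1,\dots,U_r$, and functions $0=t_0(z)\leq\dots\leq t_r(z)=2\pi$ with the following properties.
\begin{enumerate}
\item[(a)] For all $l$ and $j$,
\[
\int_{t_{l-1}(z)}^{t_l(z)}x_j(t,z)\,\dd t=\phi_{l,j}(z)+O(z^{-\kappa}),
\]
where $\phi_{l,j}(z)$ is the sum of a term $\ell_{l,j}z$ with $\ell_{l,j}\geq0$ and finitely many terms $cz^a(\ln z)^b$ with $c\in\R$, $0\leq a<1$, $b\in\N$.
\item[(b)] Put $\Phi_l\coloneqq\diag(\phi_{l,1},\dots,\phi_{l,q})$. Let $\zeta_1\leq\zeta_2\leq\dots$ be the large roots of
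\begin{equation}\label{secular}
\det\bigl(I-U_r\eul^{\ii\Phi_r(z)}\cdots U_1\eul^{\ii\Phi_1(z)}\bigr)=0,
\end{equation}
each repeated according to the dimension of the kernel. Then, for a fixed integer $n_0$,
\[
\lambda_n^{1/\alpha}=\zeta_{n+n_0}+O(n^{-\kappa}).
\]
\end{enumerate}
\end{theorem}

Since $\hat\lambda_n\sim cn$ with $c>0$, finitely many constants determine every large eigenvalue to within a vanishing fraction of the mean spacing. Equation \eqref{secular} is the secular equation of a directed quantum graph, in the sense of \cite{KS}. The graph is a ring of $r$ vertices with scattering matrices $U_l$, and consecutive vertices are joined by $q$ edges. For $q=1$ the equation is a Bohr--Sommerfeld rule.

\begin{corollary}[level statistics]\label{cor:stat}
Under \emph{(H1)} and \emph{(H2)}, for every $k\geq1$ and every continuous $f$ on $\R^k$, the logarithmic averages
\[
\frac1{\ln n}\sum_{j\leq n,\ \lambda_j>0}\frac1j\,f(\hat\lambda_{j+1}-\hat\lambda_j,\dots,\hat\lambda_{j+k}-\hat\lambda_j)
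\]
converge as $n\to\infty$.
\end{corollary}

\subsection{Comparison with known results}

\subsubsection*{Particular models}
Individual large eigenvalues have been found one model at a time: for the Rabi model and its variants \cite{BZ1,BZ2}, the asymmetric model \cite{CFZ}, and the two-photon model \cite{BZ3,Ia}. Results on spacings in the Rabi model \cite{BNRW,Ru,LLSB} rest on such formulas. For classes of models with more levels, Weyl laws for the counting function were proved in \cite{MP}.

\subsubsection*{General systems}
If the eigenvalues of the principal symbol stay apart, one can reduce to scalar operators, see \cite{Ro,CV}. With crossings, the closest work is that of Colin de Verdi\`ere \cite{CdV}, who combines Landau--Zener matrices at generic avoided crossings of two levels with Bohr--Sommerfeld phases. See also \cite{AF,BFW} for $2\times2$ systems. Theorem~\ref{thm:main} allows any number of levels to cross, touch or coincide, and the lower order terms may separate them on many different scales. We know of no earlier quantization rule in this generality.

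The exponent $\kappa$ in Theorem~\ref{thm:main} is not explicit. The matrices $U_l$ are built from limiting differential equations, which we solve only in special cases. We do not improve the three-term formula of \cite{BZ2} for the Rabi model itself, and we do not treat points of spectral collapse, where (H2) fails.

\subsection{Plan of the paper}

In Sections~\ref{sec:2} and \ref{sec:3} we replace $H$ by a periodic system of $q$ ordinary differential equations, without diagonalizing the symbol. This is a precise form of Shirley's correspondence between quantized fields and Floquet theory \cite{Sh}. The normal form we use is a Hermitian variant of the matrix preparation theorem \cite{De}.

In Section~\ref{sec:4} we factorize the propagator of any such system. This justifies, to leading order, the adiabatic-impulse picture used in physics \cite{ISN}. The idea is to take the arc length of the moving eigenbasis as the time variable. By o-minimality this length is bounded uniformly in $z$, so all scales are resolved at once and no classification of crossings is needed. Section~\ref{sec:5} gives
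\[
\begin{rcases}
\text{Prop.~\ref{prop:nf}}\Rightarrow\text{Prop.~\ref{prop:floquet}}\\
\text{Prop.~\ref{prop:fact}}
\end{rcases}\implies\text{Thm.~\ref{thm:main}}\implies\text{Cor.~\ref{cor:stat}}.
\]
Theorems~\ref{thm:lin} and \ref{thm:mJC} are proved in Sections~\ref{sec:6} and \ref{sec:7} by computing the factorization.

\subsection{Notations}
\begin{itemize}
\item $\N=\{0,1,\dots\}$, $\N^*=\N\setminus\{0\}$, $\T=\R/2\pi\Z$, $\sigma_1=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$, $\sigma_3=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$.
\item $(\Lambda u)(k)=ku(k)$. Sequences on $\N^*$ are extended by zero to $\Z$. We identify $u$ with $\sum_ku(k)\eul^{\ii kt}$, so that $\Lambda=-\ii\partial_t$.
\item The \emph{propagator} of $\psi'=B\psi$ on $[a,b]$ is the matrix mapping $\psi(a)$ to $\psi(b)$.
\item In estimates, $c$, $C$ and $\kappa$ are positive constants which may change from line to line. The large parameter is $z$, and $h\coloneqq1/z$.
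\end{itemize}

\section{A normal form}\label{sec:2}
\subsection{Plan of Section~\ref{sec:2}}
We first check self-adjointness. We then show that the symbol of $h^\alpha H-I$ is congruent to one which is affine in $hx$, and extend this congruence to higher orders in $h$.

\subsection{Self-adjointness}\label{sec:22}
The operator $H$ is symmetric on the domain of $\Lambda^\alpha$ in $l^2(\N^*;\CC^N)$. By (H1), $(H\pm\ii)\Lambda^{-\alpha}$ is a compact perturbation of the block Toeplitz operator with symbol $H_0$. That operator is self-adjoint, and Fredholm by (H2). So $(H\pm\ii)\Lambda^{-\alpha}$ has index zero, and being injective it is invertible. Hence $H$ is self-adjoint with compact resolvent, and
\begin{equation}\label{ell}
c\|\Lambda^\alpha u\|\leq\|Hu\|+\|u\|\leq C\|\Lambda^\alpha u\|.
\end{equation}
The operator $\Lambda^{-\alpha/2}H\Lambda^{-\alpha/2}$ is a compact perturbation of the same Toeplitz operator. If $H_0>0$, this gives $c\Lambda^\alpha-C\leq H\leq C\Lambda^\alpha$.

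\subsection{Main result}
For $\epsilon\in\R^{p_0}$ put
\[
P(y,t,\epsilon)\coloneqq y^\alpha H_0(t)+\sum_{p\geq1}\epsilon_py^{\alpha_p}H_p(t)-I,\qquad
\epsilon(z)\coloneqq(z^{\alpha_p-\alpha})_{p\geq1}.
\]
Thus \eqref{shell} reads $\det P(hx,t,\epsilon(z))=0$, and $\epsilon(z)\to0$ as $z\to\infty$.

There is an analytic unitary function $V_0$ on $\T$ such that $V_0^*H_0V_0=H_+\oplus H_-$ with $\pm H_\pm>0$. Indeed, parallel transport of the positive and negative spectral subspaces is analytic, and it becomes periodic after multiplication by $\eul^{-\ii tB}$, where $\eul^{2\pi\ii B}$ is its block diagonal holonomy. If $H_0>0$ we take $V_0=I$.

Fix $Y$ large and put $\cI_k\coloneqq[1/(kY),kY]$. In particular, the spectrum of $K_0(t)\coloneqq H_+(t)^{-1/\alpha}$ lies in the interior of $\cI_1$. For a $q\times q$ matrix $K$ we write $L_K\coloneqq(y-K)\oplus(-I_{N-q})$. For a holomorphic matrix function $F$ we write $F^*(y)\coloneqq F(\bar y)^*$.

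\begin{proposition}\label{prop:nf}
There are an invertible matrix $W(y,t,\epsilon)$ and a Hermitian matrix $K(t,\epsilon)$ such that
\[
P=W^*L_KW,\qquad K(t,0)=K_0(t).
\]
They are holomorphic in $y$ near $\cI_5$ and real analytic in $(t,\epsilon)$ near $\T\times\{0\}$.
\end{proposition}

\begin{proof}
\step1{The case $\epsilon=0$.}
The function $g(y,k)\coloneqq\bigl(((y/k)^\alpha-1)/(y-k)\bigr)^{1/2}$ is analytic and positive for $y,k>0$. Put
\[
W_0\coloneqq\bigl(g(y,K_0)\oplus(I-y^\alpha H_-)^{1/2}\bigr)V_0^*.
\]
Then $W_0^*L_{K_0}W_0=P(y,t,0)$. Choose a thin open rectangle $\Omega\supset\cI_5$, symmetric about $\R$, such that $P$ and $W_0^{\pm1}$ are holomorphic near $\overline\Omega$. Let $\mathcal B$ be the Banach algebra of $N\times N$ matrix functions which are holomorphic in $\Omega$ and continuous on $\overline\Omega$. Let $\mathcal B_{\rm sa}$ be the real subspace defined by $F=F^*$.

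\step2{Division.}
Let $K$ be Hermitian with spectrum in $\Omega$. We claim that each $F\in\mathcal B_{\rm sa}$ can be written as
\begin{equation}\label{div}
F=Q^*L_K+L_KQ-(\dot K\oplus0),
\end{equation}
with $Q\in\mathcal B$ and a constant Hermitian matrix $\dot K$. In block notation, put
\[
F_0\coloneqq\frac1{2\pi\ii}\oint_{\partial\Omega}(y-K)^{-1}F_{++}(y)\,\dd y,\qquad
Q\coloneqq\begin{pmatrix}\frac12(y-K)^{-1}(F_{++}-F_0)&0\\-F_{-+}&-\frac12F_{--}\end{pmatrix},
\]
and $\dot K\coloneqq-\frac12(F_0+F_0^*)$. If $K=\sum_ak_a\Pi_a$ is the spectral decomposition, then $F_0=\sum_a\Pi_aF_{++}(k_a)$, so $Q$ has no poles. Substitution gives \eqref{div}. The norm of $\mathcal B$ is attained on $\partial\Omega$, so $F\mapsto(Q,\dot K)$ is a bounded linear map depending analytically on $K$.

\step3{Implicit function theorem.}
Let $\mathcal N(W,K)\coloneqq W^*L_KW$. For invertible $W$, apply Step~2 to $(W^*)^{-1}FW^{-1}$ and put $\mathcal S_{W,K}F\coloneqq(QW,\dot K)$. By \eqref{div}, $\mathcal S_{W,K}$ is a right inverse of the differential of $\mathcal N$ at $(W,K)$. Consider the equation
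\[
\mathcal N\bigl((W_0,K_0)+\mathcal S_{W_0,K_0}F\bigr)=P(\,\cdot\,,t,\epsilon),\qquad F\in\mathcal B_{\rm sa}.
\]
It holds at $F=0$, $\epsilon=0$, where the derivative in $F$ is the identity. For small $\epsilon$ it therefore has a unique small solution, which is analytic in $(t,\epsilon)$ and periodic in $t$. This gives $W$ and $K$.
\end{proof}

For large $Y$ and $z$, (H2) shows that all roots $x\geq1$ of \eqref{shell} satisfy $hx\in\cI_1$. Taking determinants, we find that
\begin{equation}\label{roots}
x_1(t,z),\dots,x_q(t,z)\ \text{ are the eigenvalues of }zK(t,\epsilon(z)).
\end{equation}

\subsection{Higher orders}\label{sec:24}
Let $f(y,t)$ be a smooth matrix function with compact support in $\R\times\T$ and Fourier coefficients $\hat f(y,k)$. Define an operator in $l^2(\Z;\CC^N)$ by
\[
\Op(f)(j,k)\coloneqq\hat f\bigl(\tfrac h2(j+k),j-k\bigr).
\]
Then $\Op(f)^*=\Op(f^*)$, and $\|\Op(f)\|\leq\sum_k\sup_y\|\hat f(y,k)\|$ by the Schur test. With $y=\frac h2(j+k)$ we have
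\[
\bigl(\Op(f)\Op(g)\bigr)(j,k)=\sum_{l+l'=j-k}\hat f(y+\tfrac h2l',l)\,\hat g(y-\tfrac h2l,l').
\]
By Taylor's formula this product has an expansion in operator norm, to any order, with symbol
\[
f\#g=fg+\tfrac h{2\ii}(\partial_yf\,\partial_tg-\partial_tf\,\partial_yg)+\cdots.
\]
The same holds if one factor is affine in $y$ instead of compactly supported.

Fix an integer $j_0\geq\beta$. We construct $W_h=W+\sum_{j=1}^{j_0}h^jW^{(j)}$ and $K_h=K+\sum_{j=1}^{j_0}h^jK^{(j)}$ such that, as formal series,
\begin{equation}\label{formal}
W_h^*\#L_{K_h}\#W_h=P+O(h^{j_0+1}).
\end{equation}
Suppose that the left side equals $P-h^jF+O(h^{j+1})$ with $j\geq1$. Then $F\in\mathcal B_{\rm sa}$ after a slight shrinking of $\Omega$. Adding $h^j\mathcal S_{W,K}F$ to $(W_h,K_h)$ removes this term. All coefficients so obtained are analytic in $(t,\epsilon)$, and the $K^{(j)}$ are Hermitian and independent of $y$. We define
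\begin{equation}\label{A}
A(t,z)\coloneqq zK_{1/z}(t,\epsilon(z)).
\end{equation}
Since $z\partial_z\epsilon(z)\to0$, we have, uniformly in $t$,
\begin{equation}\label{dA}
\partial_zA(t,z)=K_0(t)+o(1).
\end{equation}

\begin{lemma}\label{lem:scalar}
Assume $H_0=I$ and put $B_p\coloneqq\epsilon_pH_p(t)$. Then $K=\cK(B_1,\dots,B_{p_0})$, where $\cK$ is real analytic near $0$, and the following hold.
\begin{enumerate}
\item[(a)] $\cK$ commutes with simultaneous unitary conjugation and with complex conjugation.
\item[(b)] $\cK(B)=I-\alpha^{-1}\sum_pB_p+O(\|B\|^2)$.
\item[(c)] $\cK(B_1,0,\dots,0)=k(B_1)$, where $k(b)$ is the root near $1$ of $y^\alpha+by^{\alpha_1}=1$.
\item[(d)] $A=zK+O(|\epsilon(z)|+h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Now $K_0=I$ and $W_0=g(y,1)I$, so in Step~3 we can take the Hermitian matrices $B_p$ as parameters. By uniqueness, both $W$ and $K$ have the symmetries in (a). Differentiating $P=W^*(y-K)W$ at $B=0$, $y=1$ gives (b), because $g(1,1)^2=\alpha$. In case (c), $W$ and $K$ commute with every unitary matrix commuting with $B_1$. They are therefore scalar on each eigenspace of $B_1$, and (c) follows. Finally, $W_0$ and $K_0$ do not depend on $t$, so $K^{(1)}(t,0)=0$. This gives (d).
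\end{proof}

\section{Reduction to a Floquet problem}\label{sec:3}
\subsection{Plan of Section~\ref{sec:3}}
We enumerate the values of $z$ for which $\psi'=\ii A(t,z)\psi$ has a periodic solution, and prove that they approximate the numbers $\hat\lambda_n$.

\subsection{Main result}
Let $M(z)$ be the propagator of this equation on $[0,2\pi]$. A real number $e$ is an eigenvalue of $\Lambda-A$ in $L^2(\T;\CC^q)$ with multiplicity $\dim\ker(M-\eul^{-2\pi\ii e})$. So the eigenvalues form a nondecreasing sequence $(e_n(z))_{n\in\Z}$ with $e_{n+q}=e_n+1$. By Liouville's formula, exactly one choice of labels gives
\begin{equation}\label{label}
e_1+\dots+e_q=q-\frac1{2\pi}\int_0^{2\pi}\tr A(t,z)\,\dd t.
\end{equation}
With this choice $e_n$ depends continuously on $A$. By \eqref{dA} and the Hellmann--Feynman formula,
\begin{equation}\label{speed}
c(z'-z)\leq e_n(z)-e_n(z')\leq C(z'-z)\qquad\text{for large }z\leq z'.
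\end{equation}
For large $n$, the function $e_n$ thus has a unique large zero $z_n$, and $c\leq z_{n+q}-z_n\leq C$. By \eqref{label}, $z_n/n$ has a positive limit.

\begin{proposition}\label{prop:floquet}
For some integer $n_0$ we have $\hat\lambda_n=z_{n+n_0}+O(n^{-\beta})$. If $H_0>0$, then $n_0=0$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:floquet}}
Put $\cP\coloneqq h^\alpha H-I$ and $\cL\coloneqq h(\Lambda-A)\oplus(-I_{N-q})$. We say that $u$ is supported in $\cI_k$ if $u(j)=0$ whenever $hj\notin\cI_k$.

\step1{Localization.}
Let $\cQ$ be $\cP$ or $\cL$. We claim that $\|\cQ u\|\geq c_0\|u\|$, with $c_0>0$, for every $u$ in the domain which vanishes when $hj\in\cI_1$. Write $u=u_-+u_+$, where the two parts live on $hj<1/Y$ and $hj>Y$. For large $Y$ and $z$, \eqref{ell} gives
\[
\|h^\alpha Hu_-\|\leq\tfrac12\|u_-\|,\qquad\|h^\alpha Hu_+\|\geq2\|u_+\|.
\]
As $\cP u_-$ and $\cP u_+$ have disjoint supports, the claim follows for $\cP$. For the first summand of $\cL$ it follows from
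\[
\operatorname{Re}\langle\cL u,u_+-u_-\rangle=\langle\cL u_+,u_+\rangle-\langle\cL u_-,u_-\rangle\geq c\|u\|^2.
\]

Now let $\cQ u=eu$ with $\|u\|=1$ and $|e|\leq c_0/2$. Let $f$ be smooth, zero near $\cI_1$, and equal to $1$ outside $\cI_2$. Let $f_1$ be another such function, equal to $1$ near the support of $f$. Since $f'$ has compact support and the entries of $\cQ$ decay rapidly off the diagonal,
\[
\tfrac{c_0}2\|f(h\Lambda)u\|\leq\|[\cQ,f(h\Lambda)]u\|\leq Ch\|f_1(h\Lambda)u\|+O(h^\infty).
\]
By iteration all three expressions are $O(h^\infty)$. Thus $\tilde u\coloneqq u-f(h\Lambda)u$ is supported in $\cI_2$ and satisfies $\tilde u=u+O(h^\infty)$ and $\cQ\tilde u=e\tilde u+O(h^\infty)$.

\step2{There is $C_1\geq1$ with the following property. Let $z$ be large, $z^{-\beta}\leq\eta\leq1$ and $k\leq q+1$. If $[z-\eta,z+\eta]$ contains $k$ terms of one of the sequences $(\hat\lambda_n)$, $(z_n)$, then $[z-C_1\eta,z+C_1\eta]$ contains at least $k$ terms of the other.}

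Let $V_h$ be the inverse of $W_h$ for the product $\#$, truncated at order $j_0$. Take $\chi\in C^\infty(\R)$ supported in $\cI_5$ and equal to $1$ on $\cI_4$. Put $\cW\coloneqq\Op(\chi W_h)$ and $\cV\coloneqq1_{\cI_3}(h\Lambda)\Op(\chi V_h)$, with $\epsilon=\epsilon(z)$. By (H1), $\cP=\Op(\chi P)+O(h^{1+\beta})$ on vectors supported in $\cI_3$. Hence \eqref{formal} gives, for unit vectors $u$ supported in $\cI_2$,
\begin{alignat*}{2}
\cL\cW u&=\cV^*\cP u+O(h^{1+\beta}),&\qquad\cV\cW u&=u+O(h),\\
\cP\cV u&=\cW^*\cL u+O(h^{1+\beta}),&\qquad\cW\cV u&=u+O(h).
\end{alignat*}
Suppose that $k$ of the $\hat\lambda_n$ lie within $\eta$ of $z$. Then $\cP$ has $k$ orthonormal eigenvectors with eigenvalues $O(h\eta)$. Localize them by Step~1 and apply $\cW$. We obtain a $k$-dimensional space on which $\|\cL u\|\leq Ch\eta\|u\|$. By the spectral theorem, $k$ of the $e_n(z)$ are $O(\eta)$, and we conclude by \eqref{speed}. The converse is proved in the same way with $\cV$.

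\step3{Matching the two sequences.}
Since $z_{n+q}-z_n\geq c$, Step~2 with $k=q+1$ gives $c_1>0$ such that any far interval of length $c_1$ contains at most $q$ terms of each sequence. Call a large $z$ \emph{good} if its distance from both sequences exceeds $(3C_1)^{q+1}z^{-\beta}$. For a suitable $C$, every far interval $[z,z+Cz^{-\beta}]$ contains a good point.

Let $z<z'\leq z+c_1$ be good. Cover the terms of one sequence in $(z,z')$ by intervals of radius $\eta=z^{-\beta}$ centered at these terms. If the $C_1$-fold dilates of two intervals meet, discard one of the two and multiply the common radius by $3C_1$. The terms remain covered. After fewer than $q$ such operations the dilates are disjoint, and they lie in $(z,z')$ because $z$ and $z'$ are good. By Step~2, the other sequence has at least as many terms in $(z,z')$. By symmetry the two numbers are equal.

The difference of the two counting functions therefore has a constant value on good points. Enclosing $\hat\lambda_n$ between two good points at distance $O(\hat\lambda_n^{-\beta})$, we obtain $\hat\lambda_n=z_{n+n_0}+O(n^{-\beta})$.

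\step4{The case $H_0>0$.}
Consider $H^\tau\coloneqq\tau H+(1-\tau)\Lambda^\alpha$ for $0\leq\tau\leq1$. The constructions above are continuous in $\tau$, and the constants are uniform. The eigenvalues of $H^\tau$ are continuous in $\tau$ by the min-max principle. A point which is good for one value of $\tau$ stays good for nearby values, with the same counting functions. So $n_0$ does not depend on $\tau$. For $\tau=0$ we have $A=zI$ and $\hat\lambda_n=z_n=\lceil n/N\rceil$. Hence $n_0=0$.\qed

\subsection{Approximation of the monodromy}

\begin{lemma}\label{lem:zeros}
Let $M_0(z)$ be an analytic unitary family with $c\leq-\ii M_0^{-1}M_0'\leq C$ for large $z$. Suppose that $M(z)$ is unitarily equivalent to $M_0(z)+O(z^{-\kappa})$. Then the large roots $\zeta_n$ of $\det(I-M_0)$, ordered and counted as in Theorem~\ref{thm:main}, satisfy $z_n=\zeta_{n+n_1}+O(n^{-\kappa})$ with a fixed integer $n_1$ and the same $\kappa$.
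\end{lemma}

\begin{proof}
Write the eigenvalues of $M_0$ as $\eul^{-2\pi\ii e_n^0(z)}$, where $e^0_n$ is nondecreasing in $n$, continuous in $z$, and $e^0_{n+q}=e^0_n+1$. By the hypothesis on $M_0'$, these functions satisfy \eqref{speed}. Up to unitary equivalence $M=M_0\eul^{\ii B}$, with $B$ Hermitian and $O(z^{-\kappa})$. Following the eigenvalues along $M_0\eul^{\ii sB}$, $0\leq s\leq1$, we get $e_n=e^0_{n+n'}+O(z^{-\kappa})$ for all $n$ and some integer $n'$. Summing over $q$ consecutive indices shows that $n'$ is locally constant in $z$, hence constant. The assertion now follows from \eqref{speed}.
\end{proof}

\section{Factorization of the propagator}\label{sec:4}
\subsection{Plan of Section~\ref{sec:4}}
We recall the facts from o-minimal geometry that we need and state Proposition~\ref{prop:fact}. We prove it first for a system whose coefficients have limits, and then reduce the general case to that one.

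\subsection{Definable functions}
\emph{Definable} means definable in $\R_{\rm an}^{\R}$, the real field with the restrictions of analytic functions to compact cubes and with all real power functions. Definability is preserved by first-order constructions such as derivatives, limits, suprema and inverse functions. This structure is o-minimal \cite{Mi}. We use the following facts, for which see \cite{vdDM,Mi}.
\begin{enumerate}
\item[(O1)] A definable family of nonempty sets has a definable section.
\item[(O2)] A definable function of one variable is piecewise $C^1$ and monotone, with finitely many pieces. For finitely many definable functions of $(t,z)$ and for large $z$, the $t$-interval is cut by a fixed number of definable points $t(z)$ into pieces on which all of them are $C^1$ and monotone in $t$.
\item[(O3)] A definable function of $z$ either vanishes for large $z$ or equals $z^aF(z^{-b_1},\dots,z^{-b_k})$ for large $z$, where $b_j>0$, $F$ is analytic near $0$, and $F(0)\neq0$. In particular, a bounded definable function converges with error $O(z^{-\kappa})$.
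\end{enumerate}
We also use the integration theorem of Comte, Lion and Rolin \cite{CLR}, see also \cite{CM}.
\begin{enumerate}
\item[(O4)] The integral over a compact interval of a bounded globally subanalytic function with parameters is a polynomial in globally subanalytic functions of the parameters and in logarithms of positive such functions.
\end{enumerate}

\subsection{Main result}

\begin{proposition}[adiabatic theorem with arbitrary crossings]\label{prop:fact}
Let $A_0(t,z)$ and $B(t,z)$ be definable Hermitian $q\times q$ matrices, continuous in $t\in[0,2\pi]$, with $B$ uniformly bounded. Let $x_1\leq\dots\leq x_q$ be the eigenvalues of $A_0$. There are definable functions $0=t_0(z)\leq\dots\leq t_r(z)=2\pi$ and constant unitary matrices $U_0,\dots,U_r$ such that the propagator of $\psi'=\ii(A_0+B)\psi$ on $[0,2\pi]$ equals
\[
U_r\eul^{\ii\Psi_r}\cdots U_1\eul^{\ii\Psi_1}U_0+O(z^{-\kappa}),\qquad
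\Psi_l\coloneqq\int_{t_{l-1}(z)}^{t_l(z)}\diag(x_j(t,z))\,\dd t.
\]
\end{proposition}

\subsection{Two lemmas}
The first lemma is a standard averaging estimate, compare \cite{BFGY}.

\begin{lemma}\label{lem:avg}
Let $Z_1,Z_2$ be integrable skew-Hermitian functions on $[a,b]$, and put $F(s)\coloneqq\int_a^s(Z_1-Z_2)$. The propagators of $\psi'=Z_1\psi$ and $\psi'=Z_2\psi$ differ in norm by at most
\[
\bigl(1+\|Z_1\|_{L^1}+\|Z_2\|_{L^1}\bigr)\sup_s\|F(s)\|.
\]
\end{lemma}

\begin{proof}
If $T_1(s),T_2(s)$ are the propagators on $[a,s]$, then $(T_2^*T_1)'=T_2^*F'T_1$. Integrate by parts and use unitarity.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $a<s_0<b$ be real numbers. Let $\Delta(s,z)=\diag(\Delta_j)$ be real, definable and integrable in $s\in(a,b)$. Let $Z(s,z)$ be skew-Hermitian, definable and uniformly bounded. Suppose that as $z\to\infty$, locally uniformly in $(a,b)$, we have $Z\to Z^\infty$ and, for each pair $(j,k)$, either
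\[
\text{\rm(i)}\ \ \Delta_j-\Delta_k\to\Delta^\infty_{jk},\ \text{a finite function,}\qquad\text{or}\qquad
\text{\rm(ii)}\ \ |\Delta_j-\Delta_k|\to\infty.
\]
Then the propagator of $\varphi'=(\ii\Delta+Z)\varphi$ on $[a,b]$ equals
\[
\exp\Bigl(\ii\int_{s_0}^b\Delta\Bigr)\,U\exp\Bigl(\ii\int_a^{s_0}\Delta\Bigr)+O(z^{-\kappa}).
\]
Here $U$ is the propagator generated by the matrix $\tilde Z^\infty$ with entries $Z^\infty_{jk}(s)\exp(-\ii\int_{s_0}^s\Delta^\infty_{jk})$ in case \emph{(i)} and $0$ in case \emph{(ii)}.
\end{lemma}

\begin{proof}
Consider the numbers $\eta>0$ such that on $[a+\eta,b-\eta]$ we have $\|Z-Z^\infty\|\leq\eta$ and
\[
|\Delta_j-\Delta_k-\Delta_{jk}^\infty|\leq\eta\ \text{ in case (i)},\qquad
|\Delta_j-\Delta_k|\geq1/\eta\ \text{ in case (ii)}.
\]
Their infimum is a definable function of $z$ which tends to $0$. By (O3), these inequalities hold with $\eta=z^{-\kappa}$ for large $z$.

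The function $\exp(-\ii\int_{s_0}^s\Delta)\varphi$ solves the equation generated by the matrix
\[
\tilde Z_{jk}=Z_{jk}\exp\Bigl(-\ii\int_{s_0}^s(\Delta_j-\Delta_k)\Bigr).
\]
By Lemma~\ref{lem:avg} it suffices to show that $\int_a^s(\tilde Z-\tilde Z^\infty)=O(\eta)$ uniformly in $s$. The two end intervals of length $\eta$ contribute $O(\eta)$. On the remaining interval, the entries of type (i) are $O(\eta)$ pointwise. For an entry of type (ii), (O2) gives a bounded number of pieces on which the real and imaginary parts of $Z_{jk}/(\Delta_j-\Delta_k)$ are $C^1$ and monotone. This quotient is $O(\eta)$, and so is its variation on each piece. One integration by parts then gives $O(\eta)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fact}}

\step1{Arc length of the eigenbasis.}
By (O1) there is a definable unitary matrix $V(t,z)$ with $V^*A_0V=\diag(x_j)$. Let $v_1,\dots,v_{2q^2}$ be the real and imaginary parts of its entries. Wherever the derivatives exist, put $g\coloneqq1+\sum_i|\partial_tv_i|$. By (O2), $[0,2\pi]$ splits for large $z$ into a fixed number of intervals with definable endpoints on which the following functions of $t$ are $C^1$ and monotone:
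\begin{itemize}
\item the $v_i$ and the quotients $(x_j-x_k)/g$;
\item the real and imaginary parts of the entries of $(\ii V^*BV-V^*\partial_tV)/g$.
\end{itemize}
It suffices to factorize the propagator on one such interval.

There $g$ has the definable primitive $t+\sum_i\pm v_i$. Its total increment $\ell(z)$ is at most $2\pi+4q^2$, because $|v_i|\leq1$. So $\dd s=g\,\dd t/\ell$ defines a definable increasing change of variable onto $(0,1)$. For $\varphi\coloneqq V^*\psi$ we get $\partial_s\varphi=(\ii\Delta+Z)\varphi$, with
\[
\Delta=\frac\ell g\diag(x_j),\qquad Z=\frac\ell g\bigl(\ii V^*BV-V^*\partial_tV\bigr).
\]
Since $g\geq1+\|\partial_tV\|$, the matrix $Z$ is bounded uniformly in $s$ and $z$.

\step2{Passage to the limit.}
By (O2), for each $s$ the differences $\Delta_j-\Delta_k$ and the real and imaginary parts of $Z_{jk}$ have limits in $[-\infty,\infty]$ as $z\to\infty$. These limits are definable in $s$. So finitely many points, independent of $z$, cut $(0,1)$ into intervals $(a,b)$ on which each limit is finite and continuous, or identically $+\infty$, or identically $-\infty$. The functions are monotone in $s$, so the convergence is locally uniform in $(a,b)$. Thus Lemma~\ref{lem:scale} applies on each $(a,b)$, with $s_0=(a+b)/2$.

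To return to $\psi$ we multiply on the left by $V$ at $s=b-0$ and on the right by $V^*$ at $s=a+0$. These are definable unitary functions of $z$, hence constant up to $O(z^{-\kappa})$ by (O3). Finally, $\Delta\,\dd s=\diag(x_j)\,\dd t$. We take for the $t_l(z)$ the values of $t$ corresponding to all the points $a$, $s_0$, $b$, and multiply the propagators.\qed

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:stat}}\label{sec:5}
\subsection{Proof of Theorem~\ref{thm:main}}
Apply Proposition~\ref{prop:fact} with $A_0=zK(t,\epsilon(z))$ and $B=A-A_0$. By Section~\ref{sec:24}, both are definable and $B$ is bounded. By \eqref{roots}, the entries of $\Psi_l$ are the integrals in (a).

The ordered eigenvalues $k_j(t,\epsilon)$ of $K(t,\epsilon)$ are bounded and globally subanalytic when $t\in[0,2\pi]$ and $\epsilon$ lies in a small closed cube. Apply (O4) to $\int_s^{s'}k_j(t,\epsilon)\,\dd t$, with parameters $(s,s',\epsilon)$. Then substitute $(t_{l-1}(z),t_l(z),\epsilon(z))$ and expand each factor by (O3). We find that $(\Psi_l)_{jj}$ is, up to $O(z^{-\kappa})$, a finite sum of terms $cz^a(\ln z)^b$ with $a\geq0$. Moreover,
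\[
z^{-1}(\Psi_l)_{jj}\to\ell_{l,j}\coloneqq\int_{t_{l-1}(\infty)}^{t_l(\infty)}k_j(t,0)\,\dd t\geq0.
\]
So the only term with $a\geq1$ is $\ell_{l,j}z$. This proves (a).

Conjugate by $U_0$ and rename $U_0U_r$ as $U_r$. Then $M$ is unitarily equivalent to $M_0+O(z^{-\kappa})$, where $M_0$ is the product in \eqref{secular}. The matrix $-\ii M_0^{-1}M_0'$ is a sum of unitary conjugates of the matrices
\[
\Phi_l'=\diag(\ell_{l,1},\dots,\ell_{l,q})+o(1).
\]
All the limits are nonnegative. At least one is positive definite, since $t_{l-1}(\infty)<t_l(\infty)$ for some $l$. Hence Lemma~\ref{lem:zeros} applies, and Proposition~\ref{prop:floquet} gives (b).\qed

\subsection{Proof of Corollary~\ref{cor:stat}}
We follow the approach of Barra and Gaspard to quantum graphs \cite{BG}. For $\vartheta\in\T^{rq}$, replace $\phi_{l,j}(z)$ in \eqref{secular} by $\vartheta_{l,j}+\ell_{l,j}s$, and let $(s_i)_{i\in\Z}$ be the ordered real roots $s$. Fix a continuous compactly supported $g$ with integral $1$, and put
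\[
F(\vartheta)\coloneqq\sum_ig(s_i)f(s_{i+1}-s_i,\dots,s_{i+k}-s_i).
\]
The eigenvalues of the unitary product turn with speed bounded above and below. As in Lemma~\ref{lem:zeros}, the roots are therefore stable under small changes of the product, and $F$ is continuous. Also $\phi_{l,j}(z+s)=\phi_{l,j}(z)+\ell_{l,j}s+o(1)$ for bounded $s$. With $\phi=(\phi_{l,j})$, Theorem~\ref{thm:main} thus gives
\[
\sum_jg(\hat\lambda_j-z)f_j=F(\phi(z))+o(1),\qquad
f_j\coloneqq f(\hat\lambda_{j+1}-\hat\lambda_j,\dots,\hat\lambda_{j+k}-\hat\lambda_j).
\]
Integrate against $\dd z/z$ over $[1,\hat\lambda_n]$. The left side gives $\sum_{j\leq n}f_j/\hat\lambda_j+O(1)$, and $\hat\lambda_j\sim cj$. It remains to show that $F(\phi(\eul^u))$ has a mean value as $u\to\infty$. By uniform approximation we may assume that $F$ is a character. By (a), an integer combination of the $\phi_{l,j}(\eul^u)$ is either constant or has a derivative which is eventually monotone and bounded away from $0$. In the second case, integration by parts shows that the mean value is $0$.\qed

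\section{Proof of Theorem~\ref{thm:lin}}\label{sec:6}

Give the index $k$ to the state with $k-1$ photons. Then $H+1$ satisfies (H1) and (H2) with symbol $x+x^{1/2}X(t)+D$ and $\beta=1/2$. A shift by $1$ only changes the label $n$ in \eqref{ladder}, so we may work with $H+1$. The root near $1$ of $y+by^{1/2}=1$ is $1-b+b^2/2+O(b^3)$. Lemma~\ref{lem:scalar} therefore gives
\[
A=z-\sqrt z\,X+\tfrac12X^2-D+O(z^{-1/2}).
\]
Dropping the remainder changes $M$ by $O(z^{-1/2})$. In the resulting equation substitute
\[
\psi=T(t)\sum_\iota\eul^{\ii\Theta_\iota(t)}\Pi_\iota(0)\,\varphi,\qquad
\Theta_\iota(t)\coloneqq\int_0^t\bigl(z-\sqrt z\,\mu_\iota+\tfrac12\mu_\iota^2\bigr).
\]
We obtain $\varphi'=Z\varphi$ with $Z$ skew-Hermitian and bounded. By \eqref{kato} and $\Pi_\iota\Pi_\iota'\Pi_\iota=0$, the diagonal blocks of $Z$ vanish. The block $(\iota,\iota')$ is a smooth function independent of $z$, multiplied by $\exp\bigl(\ii\sqrt z\int_0^t(\mu_\iota-\mu_{\iota'})\bigr)$. Van der Corput's lemma gives $\int_0^tZ=O(z^{-1/(2m+2)})$ uniformly on $[0,2\pi]$. By Lemma~\ref{lem:avg},
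\[
M=M_0+O(z^{-1/(2m+2)}),\qquad M_0\coloneqq T(2\pi)\sum_\iota\eul^{\ii\Theta_\iota(2\pi)}\Pi_\iota(0).
\]
We have $-\ii M_0^{-1}M_0'=2\pi+o(1)$, so Lemma~\ref{lem:zeros} applies.

The matrix $T(2\pi)$ permutes the ranges of the $\Pi_\iota(0)$. Conjugating $M_0$ by a unitary matrix which is scalar on each range, we can replace the phases $\Theta_\iota(2\pi)$ along each cycle of this permutation by their average. Thus $M_0$ is unitarily equivalent to
\[
T(2\pi)\exp\Bigl(2\pi\ii\bigl(z-\sqrt z\,C_{\rm mean}+\tfrac12(C_{\rm var}+C_{\rm mean}^2)\bigr)\Bigr).
\]
The roots of $\det(I-M_0)$ are therefore the solutions of
\[
z-c_j\sqrt z+\tfrac12(v_j+c_j^2)-b_j=n,\qquad n\in\Z,\quad1\leq j\leq N.
\]
The large solutions are $z=n+c_j\sqrt n-\frac12v_j+b_j+O(n^{-1/2})$. Proposition~\ref{prop:floquet} now gives \eqref{ladder}.\qed

\section{Proof of Theorem~\ref{thm:mJC}}\label{sec:7}
\subsection{Plan of Section~\ref{sec:7}}
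We compute the Floquet system, identify its limit with the Landau--Zener equation, and then read off the eigenvalues and their spacings.

\subsection{The Floquet system}
Group the indices in pairs $(2k-1,2k)$ and put $\Upsilon(t)\coloneqq\diag(\eul^{\ii t/2},1)$. Then $H=2^{-\alpha}J$ satisfies (H1) and (H2) with $\beta=\min(1,\alpha-\gamma)$ and symbol
\[
x^\alpha+2^{1+\gamma-\alpha}a_1x^\gamma\cos\tfrac t2\;\Upsilon\sigma_1\Upsilon^*-2^{-\alpha}\rho\sigma_3-\tfrac\alpha2x^{\alpha-1}\diag(1,0).
\]
Write $w=2z$, $E=w^\alpha$, $\xi=t/2$, $u_1=2a_1w^{\gamma-\alpha}\cos\xi$ and $u_3=-\rho w^{-\alpha}$. Let $\tilde K\coloneqq\cK(u_1\sigma_1,u_3\sigma_3,0)$. Lemma~\ref{lem:scalar} gives
\begin{equation}\label{A2}
A=z\Upsilon\tilde K\Upsilon^*+\tfrac12\diag(1,0)+O(z^{-\kappa}).
\end{equation}
The substitution $\psi=\Upsilon\varphi$ removes the second term. Since $\Upsilon(2\pi)=-\sigma_3$, we get $M=-\sigma_3\tilde M+O(z^{-\kappa})$, where $\tilde M$ is the propagator of $\partial_\xi\varphi=\ii w\tilde K\varphi$ on $[0,\pi]$.

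As in \eqref{roots}, the eigenvalues of $w\tilde K$ are $w_\pm(\xi,E)$. By Lemma~\ref{lem:scalar}(a), $\tilde K$ is real, its $\sigma_1$-component is odd in $u_1$, and its $\sigma_3$-component is odd in $u_3$. By part (b) of that lemma, the traceless part of $w\tilde K$ is
\[
-\mathsf af_1\cos\xi\;\sigma_1+\mathsf bf_3\,\sigma_3,\qquad
\mathsf a\coloneqq\frac{2a_1}\alpha w^{1+\gamma-\alpha},\quad
\mathsf b\coloneqq\frac\rho\alpha w^{1-\alpha},
\]
where $f_1,f_3$ are analytic in $(u_1,u_3)$ and equal to $1$ at the origin. Note that $\mathsf b/\mathsf a\to0$ and $\mathsf b^2/(2\mathsf a)\to\delta$.

\subsection{The scattering matrix}
Assume first that $\rho>0$. Introduce the variable $s$ by $\tan s=u_1/u_3=-(\mathsf a/\mathsf b)\cos\xi$. Its range exhausts $(-\pi/2,\pi/2)$ as $z\to\infty$. The matrix $w\tilde K$ is brought to the form $\diag(w_+,w_-)$ by the rotation $V(\chi)$ through the angle $\chi/2$, where $\tan\chi=f\tan s$ and $f\coloneqq f_1/f_3$. We have
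\[
\partial_s\chi=(f+u_1\partial_{u_1}f)\,\frac{1+\tan^2s}{1+f^2\tan^2s}\to1
\]
uniformly. In this basis the equation has the form of Lemma~\ref{lem:scale} on $(-\pi/2,\pi/2)$, once its coefficients are extended by zero outside the range of $s$. Locally uniformly,
\[
Z\to\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\Delta_1-\Delta_2=(w_+-w_-)\frac{\dd\xi}{\dd s}\to\frac{4\delta}{\cos^3s}.
\]
Take $s_0=0$. The matrix $U$ of the lemma lies in $SU(2)$, and
\begin{equation}\label{LZ}
U_{11}=R\eul^{\ii\theta_0}.
\end{equation}
Indeed, $U=I$ if $\delta=\infty$, and $U$ is a rotation through a right angle if $\delta=0$. If $0<\delta<\infty$, the limiting coefficients are exactly those of the equation
\[
\partial_\tau\varphi=2\ii\delta(\tau\sigma_1+\sigma_3)\varphi,\qquad\tau=\tan s,
\]
in its real eigenbasis. So $U$ is the scattering matrix of this equation, with the dynamical phases counted from $\tau=0$ removed. Then \eqref{LZ} is the classical Landau--Zener formula with its Stokes phase \cite{Ze,ISN}.

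At the two ends, $\chi=\pm\pi/2+O(z^{-\kappa})$. Moreover $\sigma_3V(\pi/2)=V(-\pi/2)\sigma_3$, and the functions $w_\pm$ are symmetric about $\xi=\pi/2$. Hence, up to unitary equivalence and an error $O(z^{-\kappa})$, the matrix $M$ equals
\begin{equation}\label{M2}
-\sgn(\rho)\,\sigma_3\,\eul^{\ii\Phi}U\eul^{\ii\Phi},\qquad\Phi\coloneqq\tfrac12\bigl(\pi\nu(E)+\theta(E)\sigma_3\bigr).
\end{equation}
This also holds for $\rho<0$, because conjugation by $\sigma_1$ changes the signs of both $\mathsf b$ and the factor $-\sigma_3$.

\subsection{End of the proof}
Put $\omega\coloneqq\sgn(\rho)\arcsin(R\sin(\theta+\theta_0))$. The matrix \eqref{M2} has determinant $-\eul^{2\pi\ii\nu}$ and trace $-2\ii\eul^{\ii\pi\nu}\sin\omega$. Its eigenvalues are therefore the numbers $\eul^{-2\pi\ii e_n^0}$, where
\[
e_n^0\coloneqq\tfrac12\bigl(n-\nu+(-1)^n\omega/\pi\bigr).
\]
This sequence is nondecreasing, and $e_1^0+e_2^0=\frac32-\nu$. By \eqref{label} and \eqref{A2}, we also have $e_1+e_2=\frac32-\nu+O(z^{-\kappa})$. So the labels agree, and $e_n=e_n^0+O(z^{-\kappa})$. By Proposition~\ref{prop:floquet} and \eqref{speed}, $e_n=O(n^{-\beta})$ at $E=\lambda_n(J)$. This proves \eqref{rule2}.

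Since $\partial_w(w\tilde K)=I+o(1)$, we have $\partial_w\nu\to1$ and $\partial_w\theta\to0$. Hence \eqref{rule2} gives
\[
s_n=1-(-1)^n\tfrac2\pi\,\omega(\lambda_n)+o(1),\qquad\lambda_{n+2}^{1/\alpha}-\lambda_n^{1/\alpha}\to2.
\]
If $\alpha+\gamma>1$, then $R=0$, and (a) follows.

Let $\alpha+\gamma\leq1$. Then $\theta\sim4a_1\alpha^{-1}w^{1+\gamma-\alpha}$, and the exponent lies in $(0,1)$. As in Section~\ref{sec:5}, $\theta$ is a finite sum of terms $cw^a(\ln w)^b$, up to $o(1)$. Integration by parts and Weyl's criterion show that $\theta$ is equidistributed modulo $2\pi$ for the measure $\dd w$. Since $\partial_w\theta\to0$ and $\lambda_{n+2}^{1/\alpha}-\lambda_n^{1/\alpha}\to2$, the sequence $\theta(\lambda_n)$ is equidistributed along even $n$ and along odd $n$. Thus the limiting distribution of $s_n$ is that of
\[
1+\tfrac2\pi\arcsin(R\sin\vartheta),
\]
with $\vartheta$ uniform on $\T$. Its density is the one stated in (b). For $R=1$ this density equals $1/2$ on $(0,2)$, which proves (c).\qed

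\end{document}
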